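\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dive}{div}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathbb A}
\allowdisplaybreaks

\begin{document}

\title[Compressible Navier-Stokes equations with vacuum]{A short Eulerian proof of local existence and uniqueness for heat conductive compressible Navier-Stokes equations with vacuum and no compatibility conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zheng proved that the Dirichlet problem for the heat conductive compressible Navier-Stokes equations has a unique local strong solution whenever $0\le\rho_0\in W^{1,q}$, $3<q<6$, $u_0\in H_0^1$, $\theta_0\geq0$, and $\sqrt{\rho_0}\theta_0\in L^2$. We give a short proof of this theorem, for the same data and in the same class of solutions, without Lagrangian coordinates. The a priori estimates form a triangular system of five energy inequalities, closed by one application of the Gr\"onwall inequality. The initial values are identified by comparison with a fixed smooth function. Uniqueness follows from the ordinary energy inequalities for the difference of two solutions, by dividing by the time variable after integrating in time rather than before.
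\end{abstract}

\maketitle

\section{Introduction}
\subsection{The compressible Navier-Stokes equations}
A viscous, heat conducting ideal gas in a smooth bounded domain $\Omega\subset\mathbb R^3$ has a density $\rho\ge0$, a velocity $u$, and a temperature $\theta\geq0$ which obey
\begin{align}
\rho_t+\dive(\rho u)&=0,\label{mass}\\
\rho(u_t+u\cdot\nabla u)-\mu\Delta u-(\mu+\lambda)\nabla\dive u+\nabla P&=0,\label{mom}\\
c_v\rho(\theta_t+u\cdot\nabla\theta)-\kappa\Delta\theta+P\dive u&=\mathcal Q(\nabla u).\label{temp}
\end{align}
Here $P=R\rho\theta$ and $\mathcal Q(\nabla u)=\frac\mu2|\nabla u+(\nabla u)^T|^2+\lambda(\dive u)^2$. The constants $R,c_v,\kappa,\mu$ are positive and $2\mu+3\lambda\ge0$, so that $\mathcal Q\ge0$ and $\mu+\lambda>0$.

For densities bounded away from zero, the theory goes back to Serrin \cite{Serrin} for uniqueness, Nash \cite{Nash} for local existence, and Matsumura--Nishida \cite{MN} for global solutions near an equilibrium. When vacuum is allowed, global weak solutions are treated in the books of Lions \cite{Lions} and Feireisl \cite{Feireisl}. Local strong solutions with vacuum were constructed by Salvi--Stra\v{s}kraba \cite{SS} and Cho--Choe--Kim \cite{CCK} for barotropic flows, and by Cho--Kim \cite{CK} for \eqref{mass}--\eqref{temp}. These constructions need compatibility conditions. In \cite{CK}, both
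$$
\mu\Delta u_0+(\mu+\lambda)\nabla\dive u_0-\nabla(R\rho_0\theta_0)\quad\text{and}\quad\kappa\Delta\theta_0+\mathcal Q(\nabla u_0)
$$
must belong to $\sqrt{\rho_0}\,L^2$.

Time weighted estimates made it possible to drop such conditions. This was done by Li \cite{Li} and Danchin--Mucha \cite{DM1} for inhomogeneous incompressible flows, and by Gong--Li--Liu--Zhang \cite{GLLZ} and Huang \cite{Huang} for barotropic flows. For the full system, Lai--Xu--Zhang \cite{LXZ} dropped the second condition, and Li--Zheng \cite{LZ} dropped both. Recently, Do--Khai \cite{DK} reached critical regularity for the Cauchy problem in $\mathbb R^3$ with a positive far-field state. They use whole-space estimates for the effective viscous flux, and their theorem does not cover the Dirichlet problem.

Our purpose is to give a short proof of the theorem of Li and Zheng. It concerns the conditions
\begin{gather}
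(\rho,\rho u,\rho\theta)|_{t=0}=(\rho_0,\rho_0u_0,\rho_0\theta_0),\label{ic}\\
u|_{\partial\Omega}=0,\qquad\theta|_{\partial\Omega}=0,\label{bc}
\end{gather}
where $\theta_0$ is measurable and finite a.e., and
\begin{equation}\label{data}
3<q<6,\quad0\le\rho_0\in W^{1,q},\quad u_0\in H_0^1,\quad\theta_0\ge0,\quad\sqrt{\rho_0}\theta_0\in L^2.
\end{equation}

Function spaces are taken over $\Omega$. We write $\|\cdot\|_p$ for the norm of $L^p$ and $\|\cdot\|$ for that of $L^2$. When the time interval is clear, $L^p_tX$ and $C_tX$ stand for $L^p(0,T;X)$ and $C([0,T];X)$. Repeated spatial indices are summed. The solution class is that of \cite{LZ}.

\begin{definition}\label{def}
A strong solution on $(0,T)$ is a triple $(\rho,u,\theta)$, with $\rho,\theta\ge0$, which solves \eqref{mass}--\eqref{temp} a.e., satisfies \eqref{ic}, and has the regularity
\begin{equation}\label{class}
\begin{aligned}
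&\rho\in C_tL^2\cap L^\infty_tW^{1,q},\quad\rho_t\in L^\infty_tL^2,\quad\sqrt\rho u,\ \sqrt\rho\theta\in C_tL^2,\\
&u\in L^\infty_tH^1_0\cap L^2_tH^2\cap L^1_tW^{2,q},\quad\sqrt tu\in L^\infty_tH^2\cap L^2_tW^{2,q},\\
&\theta\in L^2_tH^1_0,\quad\sqrt t\theta\in L^\infty_tH^1_0\cap L^2_tH^2,\quad t\theta\in L^2_tW^{2,6},\\
&\sqrt\rho u_t,\ \sqrt t\sqrt\rho\theta_t\in L^2_tL^2,\quad\sqrt tu_t,\ t\theta_t\in L^2_tH^1_0.
\end{aligned}
\end{equation}
\end{definition}

By interpolation, such a $\rho$ is continuous on $\overline\Omega\times[0,T]$. Thus $\rho u,\rho\theta\in C_tL^2$, which gives a meaning to \eqref{ic}.

\begin{theorem}[Li--Zheng \cite{LZ}]\label{main}
Assume \eqref{data} and put
$$
\Phi_0=\|\rho_0\|_\infty+\|\nabla\rho_0\|_q+\|\sqrt{\rho_0}\theta_0\|^2+\|\nabla u_0\|^2.
$$
Then \eqref{mass}--\eqref{bc} has exactly one strong solution on $(0,T_0)$, where $T_0>0$ is determined by $\Phi_0$ and by $\Omega,q,R,\mu,\lambda,c_v,\kappa$.
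\end{theorem}

\begin{remark}
The only result on \eqref{mass}--\eqref{temp} that we import is local solvability for strictly positive density and $H^2$ data (Proposition \ref{classical}). It is a special case of the theorem of Cho and Kim, on which \cite{LZ} also builds. Nothing proved in \cite{LZ} is used.
\end{remark}

For existence we keep the plan and the time weights of \cite{LZ}: approximate by positive densities, prove uniform estimates, and pass to the limit. We work, however, with material derivatives, following Hoff \cite{Hoff95,Hoff97}; see also Huang--Li \cite{HL} and \cite{DK}. The convection terms then need no separate estimates, velocity and temperature are handled by the same two lemmas, and the resulting inequalities are triangular. The work of the pressure is estimated by cutting the density at a height which is a small power of $t$ (Lemma \ref{pressure}). The continuity of $\sqrt\rho u$ and $\sqrt\rho\theta$ at $t=0$, which \cite{LZ} obtains through Lagrangian coordinates, follows from the energy inequality for $u-\phi$ and $\theta-\phi$ with $\phi$ smooth.

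The main saving is in the uniqueness proof. Let $(\sigma,v,\eta)$ be the difference of two solutions. The introduction of \cite{LZ} explains that one should control $t^{-2}\|\sigma\|^2+\|\sqrt\rho\eta\|^2$. Its Eulerian attempt, which multiplies the differential inequality for $v$ by $1/t$, needs the extra hypothesis $\nabla\sqrt{\rho_0}\in L^3$. This is one of the reasons why the proof there uses Lagrangian coordinates. The obstruction disappears if one integrates first and divides by $t$ afterwards. Keeping only the leading terms, one finds
$$
\frac{\|\sigma(t)\|^2}{t^2}\lesssim\frac1t\int_0^t\|\nabla v\|^2ds\lesssim\frac1t\int_0^t\|\sqrt\rho\eta\|^2ds\le\sup_{s\le t}\|\sqrt\rho\eta\|^2,
$$
whereas the other order leads to $\int_0^ts^{-1}\|\sqrt\rho\eta\|^2ds$, which the supremum does not control. Time weighted suprema of a density difference, measured in a negative norm, were used for barotropic flows by Danchin--Mucha \cite{DM2}.

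Unless stated otherwise, the positive constants $c$ and $C$ depend only on $\Omega$, $q$, the physical constants, and an upper bound for $\Phi_0$.

\section{A priori estimates without compatibility conditions}

When $\inf\rho_0>0$, the compatibility conditions hold automatically, and the local theory of \cite{CK} gives the following.

\begin{proposition}[Cho--Kim]\label{classical}
Let $3<q<6$, $\rho_0\in W^{1,q}$, $\inf\rho_0>0$, and $u_0,\theta_0\in H^1_0\cap H^2$. There is a time $T>0$, which depends on the data only through an upper bound for
\begin{equation}\label{K}
\|1/\rho_0\|_\infty+\|\rho_0\|_{W^{1,q}}+\|u_0\|_{H^2}+\|\theta_0\|_{H^2},
\end{equation}
such that \eqref{mass}--\eqref{bc} has a unique solution on $[0,T]$ with $\inf\rho>0$ and
\begin{gather*}
\rho\in C_tW^{1,q},\qquad\rho_t\in C_tL^q,\\
u,\theta\in C_t(H^1_0\cap H^2)\cap L^2_tW^{2,q},\qquad u_t,\theta_t\in L^\infty_tL^2\cap L^2_tH^1_0.
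\end{gather*}
\end{proposition}

We call such solutions \emph{regular}. In this section we bound their lifespan from below, and their norms in \eqref{class} from above, in terms of $\Phi_0$.

Set
$$
\dot f=f_t+u\cdot\nabla f,\qquad\M f=f_t+\partial_k(u_kf)=\dot f+f\dive u,
$$
so that $\M(\rho w)=\rho\dot w$ by \eqref{mass}. Define $\A\nabla w=\mu\nabla w+(\mu+\lambda)(\dive w)I$ if $w$ is a vector field, and $\A\nabla w=\frac{\kappa}{c_v}\nabla w$ if $w$ is a scalar. In both cases $\A$ is symmetric and positive definite. Put
$$
Lw=-\dive(\A\nabla w),\qquad[w]^2=\int_\Omega\A\nabla w:\nabla w\,dx,
$$
so that $[w]$ is comparable to $\|\nabla w\|$. Equations \eqref{mom} and \eqref{temp} take the common form
\begin{equation}\label{common}
\rho\dot w+Lw=f,\qquad(w,f)=(u,-\nabla P)\ \text{ or }\ (\theta,g),
\end{equation}
where $g=c_v^{-1}(\mathcal Q(\nabla u)-P\dive u)$. Observe that $g$ is a quadratic form, with constant coefficients, in
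$$
S=(\nabla u,P),
$$
and that $|g|\le C|\nabla u||S|$. We use freely the embeddings $H^1_0\subset L^6$, $L^{6/5}\subset H^{-1}$, $W^{1,q}\subset L^\infty$, and the elliptic regularity estimate \cite{ADN}
\begin{equation}\label{elliptic}
\|w\|_{W^{2,p}}\le C\|Lw\|_p,\qquad w\in H^1_0,\quad2\le p\le6.
\end{equation}

The first lemma is the usual energy inequality. It allows vacuum.

\begin{lemma}\label{energy}
On a compact time interval, let $0\le\rho\in L^\infty_tW^{1,q}$ and $u\in L^\infty_tH^1_0$ satisfy \eqref{mass}. Suppose that $w\in L^2_tH^1_0$, $\sqrt\rho w\in C_tL^2$, and $\M(\rho w)+Lw=f\in L^2_tH^{-1}$. Then $\|\sqrt\rho w\|^2$ is absolutely continuous and
$$
\ddt\|\sqrt\rho w\|^2+c\|\nabla w\|^2\le C\|f\|_{H^{-1}}^2.
$$
\end{lemma}

\begin{proof}
The equations give $\rho_t\in L^\infty_tL^2$ and $(\rho w)_t\in L^2_tH^{-1}$. If a superscript $h$ denotes translation in time by $h$, then
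$$
\rho^h|w^h|^2-\rho|w|^2=(\rho^hw^h-\rho w)\cdot(w^h+w)-(\rho^h-\rho)\,w^h\cdot w.
$$
Integrate over $\Omega$, divide by $h$, and let $h\to0$. Using \eqref{mass}, we obtain in the sense of distributions
$$
\ddt\|\sqrt\rho w\|^2=2\langle(\rho w)_t,w\rangle-\int_\Omega\rho_t|w|^2dx=2\langle\M(\rho w),w\rangle=2\langle f,w\rangle-2[w]^2.
$$
The right side is integrable in time, and Young's inequality finishes the proof.
\end{proof}

The second lemma is Hoff's computation for material derivatives.

\begin{lemma}\label{hoff}
For a regular solution and either pair $(w,f)$ in \eqref{common},
\begin{align}
\ddt[w]^2+2\|\sqrt\rho\dot w\|^2&\le2\int_\Omega f\cdot\dot w\,dx+C\|\nabla u\|_\infty\|\nabla w\|^2,\label{H1}\\
\ddt\|\sqrt\rho\dot w\|^2+c\|\nabla\dot w\|^2&\le C\|\M f\|_{H^{-1}}^2+C\|\nabla u\|_\infty^2\|\nabla w\|^2.\label{H2}
\end{align}
Moreover,
\begin{align}
\|\M\nabla P\|_{H^{-1}}&\le C\big(\|\rho\dot\theta\|+\|\nabla u\|_\infty\|S\|\big),\label{MP}\\
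\|\M g\|_{H^{-1}}&\le C\|S\|_3\big(\|\nabla\dot u\|+\|\rho\dot\theta\|+\|\nabla u\|_\infty\|S\|\big).\label{Mg}
\end{align}
\end{lemma}

\begin{proof}
Since $u$ vanishes on $\partial\Omega$, we have $\dot w\in L^2_tH^1_0$. Also $\sqrt\rho\dot w=\rho^{-1/2}(f-Lw)\in C_tL^2$. The product rule gives
\begin{equation}\label{comm}
(\partial_jw)^{\displaystyle\cdot}=\partial_j\dot w-\partial_ju_k\,\partial_kw,\qquad
\M(\partial_jF_j)=\partial_j\big(\M F_j-F_k\partial_ku_j\big).
\end{equation}
The second identity holds in distributions for $F\in L^2_tH^1$ with $F_t\in L^2_tL^2$. By the first identity,
$$
\ddt[w]^2=\int_\Omega\M(\A\nabla w:\nabla w)\,dx\le2\int_\Omega\A\nabla w:\nabla\dot w\,dx+C\|\nabla u\|_\infty\|\nabla w\|^2.
$$
The last integral equals $\int_\Omega(f-\rho\dot w)\cdot\dot w\,dx$, and \eqref{H1} follows. Applying $\M$ to \eqref{common} and using both identities, we get
$$
\M(\rho\dot w)+L\dot w=\M f+\dive B,\qquad|B|\le C|\nabla u||\nabla w|.
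$$
Next, $\M P=R\rho\dot\theta$, so \eqref{comm} with $F=PI$ gives \eqref{MP}. Since $g$ is quadratic in $S$,
$$
|\M g|\le C|S|\big(|\dot S|+|\nabla u||S|\big)\le C|S|\big(|\nabla\dot u|+\rho|\dot\theta|+|\nabla u||S|\big),
$$
and taking the $L^{6/5}$ norm gives \eqref{Mg}. In particular $\M f+\dive B\in L^2_tH^{-1}$, and \eqref{H2} is Lemma \ref{energy} applied to $\dot w$.
\end{proof}

The third lemma controls the work of the pressure. From now on, $\alpha=1-\frac3q\in(0,\frac12)$.

\begin{lemma}\label{pressure}
Let $0\le\rho\in W^{1,q}$, let $\theta\in H^1_0$ be a scalar and $z\in H^1_0$ a vector field. For every $h>0$,
$$
\Big|\int_\Omega\rho\theta\dive z\,dx\Big|\le C\sqrt h\,\|\sqrt\rho\theta\|\|\nabla z\|+C\big(\|\nabla\theta\|+h^{-1/\alpha}\|\sqrt\rho\theta\|\big)\|\sqrt\rho z\|,
$$
where $C$ depends only on $\Omega$, $q$, and an upper bound for $\|\rho\|_{W^{1,q}}$.
\end{lemma}

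\begin{proof}
Write $\rho=\min\{\rho,h\}+(\rho-h)_+$. As $\min\{\rho,h\}\le\sqrt{h\rho}$, the first part contributes the first term. In the second part we integrate by parts. Since $|\nabla(\rho-h)_+|=\mathbf 1_{\{\rho>h\}}|\nabla\rho|\le h^{-1}\rho|\nabla\rho|$, its contribution is at most
$$
\big(\|\rho\|_\infty^{1/2}\|\nabla\theta\|+h^{-1}\|\nabla\rho\|_q\|\sqrt\rho\theta\|_r\big)\|\sqrt\rho z\|,\qquad\frac1r=\frac12-\frac1q=\frac\alpha2+\frac{1-\alpha}6.
$$
It remains to note that
$$
h^{-1}\|\sqrt\rho\theta\|_r\le\big(h^{-1/\alpha}\|\sqrt\rho\theta\|\big)^\alpha\|\sqrt\rho\theta\|_6^{1-\alpha}\le h^{-1/\alpha}\|\sqrt\rho\theta\|+C\|\nabla\theta\|.
$$
\end{proof}

\begin{remark}
At the corresponding step, Proposition 2.5 of the August 2021 preprint of \cite{LZ} substitutes \eqref{temp} for $P_t$ and integrates $\int_\Omega\Delta\theta\dive u\,dx$ by parts. This produces the term $\int_{\partial\Omega}\partial_n\theta\dive u$, which need not vanish under \eqref{bc} and is not estimated there. With Lemma \ref{pressure}, no boundary term arises.
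\end{remark}

For a regular solution on $[0,T]$, define
$$
\Lambda(T)=\int_0^T\big(\|u\|_{W^{2,q}}+t\|u\|_{W^{2,q}}^2\big)dt+\sup_{0\le t\le T}t^{1/3}\|S\|_3.
$$
Define also five energies and their dissipations:
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
j&1&2&3&4&5\\ \hline
E_j&\|\sqrt\rho\theta\|^2&t[\theta]^2&[u]^2&t\|\sqrt\rho\dot u\|^2&t^2\|\sqrt\rho\dot\theta\|^2\\
D_j&\|\nabla\theta\|^2&t\|\sqrt\rho\dot\theta\|^2&\|\sqrt\rho\dot u\|^2&t\|\nabla\dot u\|^2&t^2\|\nabla\dot\theta\|^2
\end{array}
$$
Put $E=\sum_jE_j$ and $D=\sum_jD_j$. Note that $E(0)\le C$.

\begin{proposition}\label{apriori}
If a regular solution on $[0,T]$, $T\le1$, satisfies $\Lambda(T)\le1$, then $\inf\rho\ge c\inf\rho_0$ and
$$
\sup_{0\le t\le T}\big(\|\rho\|_{W^{1,q}}+E\big)+\int_0^TD\,dt\le C.
$$
\end{proposition}

\begin{proof}
The claims about $\rho$ follow from the standard bounds for the linear transport equation \eqref{mass} (see, e.g., \cite{CK}):
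$$
\|\rho(t)\|_{W^{1,q}}\le C\|\rho_0\|_{W^{1,q}}\,e^{C\int_0^t\|u\|_{W^{2,q}}ds},\qquad
\rho(x,t)\ge(\inf\rho_0)\,e^{-\int_0^t\|\dive u\|_\infty ds}.
$$
Let $\omega=\|\nabla u\|_\infty+t\|\nabla u\|_\infty^2+t^{\alpha/3-1}$. Then $\int_0^T\omega\,dt\le C$ and $\|S\|_3^2\le t^{-2/3}\le\omega$. Moreover,
$$
\|S\|^2\le CE,\qquad\|g\|_{H^{-1}}^2\le C\|S\|_3^2\|S\|^2\le C\omega E.
$$
Hence Lemma \ref{energy} for $\theta$ gives
$$
E_1'+cD_1\le C\omega E.
$$
Multiplying \eqref{H1} for $\theta$ by $t$, and using $\int_\Omega g\dot\theta\,dx\le C\|g\|_{H^{-1}}\|\nabla\dot\theta\|$, we get
$$
E_2'+2D_2\le CD_1+C\sqrt{\omega ED_5}+C\omega E.
$$
In \eqref{H1} for $u$, the integral is $R\int_\Omega\rho\theta\dive\dot u\,dx$. By Lemma \ref{pressure} with $h=t^{\alpha/3}$, it is at most $C(t^{\alpha/3-1}E_1D_4)^{1/2}+C(D_1+t^{-2/3}E_1)^{1/2}D_3^{1/2}$. Therefore
$$
E_3'+D_3\le CD_1+C\sqrt{\omega ED_4}+C\omega E.
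$$
Multiplying \eqref{H2} for $u$ by $t$, and using \eqref{MP}, we get
$$
E_4'+cD_4\le C(D_2+D_3)+C\omega E.
$$
Multiplying \eqref{H2} for $\theta$ by $t^2$, and using \eqref{Mg} and $t\|S\|_3^2\le1$, we get
$$
E_5'+cD_5\le C(D_2+D_4)+C\omega E.
$$
All five inequalities have the form
$$
E_j'+cD_j\le C\sum_{i<j}D_i+C\sqrt{\omega ED}+C\omega E.
$$
Multiply the $j$-th one by $\varepsilon^j$ and add. For a fixed small $\varepsilon$, the terms $\sum_{i<j}D_i$ are absorbed on the left. By Young's inequality, $\mathcal E=\sum_j\varepsilon^jE_j$ then satisfies $\mathcal E'+cD\le C\omega\mathcal E$, and the Gr\"onwall inequality applies.
\end{proof}

The remaining bounds come from the elliptic estimate.

\begin{proposition}\label{closing}
Under the assumptions of Proposition \ref{apriori}, all the norms in \eqref{class} are at most $C$, and
\begin{equation}\label{pointwise}
\|S\|+t^{1/4}\|S\|_3+\sqrt t\,\|u\|_{H^2}+t\|\theta\|_{H^2}\le C\quad\text{on }(0,T].
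\end{equation}
Furthermore, $\Lambda(T)\le C_*T^\delta$, where $\delta=\min\{\frac1{12},\frac{6-q}{4q}\}$ and $C_*$ has the same dependence as $C$.
\end{proposition}

\begin{proof}
Let $Z=(\rho\dot u,\nabla\theta)$, so that $t\|Z\|^2\le CE$ and $\|Z\|^2\le CD$. For $p=2$ and $p=q$, the bound on $\|\rho\|_{W^{1,q}}$ gives $\|\nabla P\|_p\le C\|\nabla\theta\|_p$. So \eqref{elliptic} yields
\begin{equation}\label{uZ}
\|u\|_{W^{2,p}}\le C\|Z\|_p,\qquad p=2,q.
\end{equation}
Thus $u$ is bounded in $L^2_tH^2$, and $\|u\|_{H^2}+\|S\|_6\le Ct^{-1/2}$. Since $\|S\|\le C$, it follows that $\|S\|_3\le Ct^{-1/4}$ and $\|g\|\le C\|S\|_3\|S\|_6\le Ct^{-3/4}$. By \eqref{elliptic} again,
$$
\|\theta\|_{H^2}\le C\big(\|\sqrt\rho\dot\theta\|+t^{-3/4}\big).
$$
This proves \eqref{pointwise} and bounds $\sqrt t\theta$ in $L^2_tH^2$.

Let $\beta=\frac32-\frac3q\in(\frac12,1)$. Then $\|Z\|_q\le\|Z\|^{1-\beta}\|Z\|_6^\beta$, and \eqref{uZ} gives
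$$
\int_0^Tt^\beta\|u\|_{W^{2,q}}^2dt\le C\int_0^T\big(\|Z\|^2+t\|Z\|_6^2\big)dt\le C\int_0^T\big(D+t\|\theta\|_{H^2}^2\big)dt\le C.
$$
By the Cauchy--Schwarz inequality and \eqref{pointwise}, we conclude that
$$
\Lambda(T)\le C\big(T^{(1-\beta)/2}+T^{1-\beta}+T^{1/12}\big)\le C_*T^\delta.
$$

Of the norms in \eqref{class}, only that of $t\theta$ and those of the time derivatives remain. By \eqref{elliptic} and $|g|\le C|\nabla u||S|$,
$$
t\|\theta\|_{W^{2,6}}\le Ct\big(\|\nabla\dot\theta\|+\|\nabla u\|_\infty\|S\|_6\big)\le C\big(\sqrt{D_5}+\sqrt t\|u\|_{W^{2,q}}\big),
$$
which is bounded in $L^2(0,T)$. Next, $\|\rho_t\|\le C\|\rho\|_{W^{1,q}}\|\nabla u\|\le C$. Finally, for $w=u,\theta$ we have $w_t=\dot w-u\cdot\nabla w$ and
$$
\|u\cdot\nabla w\|+\sqrt t\|u\cdot\nabla w\|_{H^1}\le C\big(\|\nabla u\|+\sqrt t\|u\|_{H^2}\big)\|w\|_{H^2}\le C\|w\|_{H^2}.
$$
So the bounds on $u_t$ and $\theta_t$ follow from $\int_0^T(D+\|u\|_{H^2}^2+t\|\theta\|_{H^2}^2)\,dt\le C$.
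\end{proof}

\begin{corollary}\label{lifespan}
Let $T_0=\min\{1,(2C_*)^{-1/\delta}\}$. The solution in Proposition \ref{classical} extends to a regular solution on $[0,T_0]$, where it obeys the bounds of Proposition \ref{closing}. If $\theta_0\ge0$, then $\theta\ge0$.
\end{corollary}

\begin{proof}
Let $T_{\max}$ be the maximal time of existence. The function $\Lambda$ is continuous on $[0,T_{\max})$ and $\Lambda(0)=0$. For $T\le T_0$, the inequality $\Lambda(T)\le1$ implies $\Lambda(T)\le\frac12$. Hence $\Lambda\le\frac12$ on $[0,T_0]\cap[0,T_{\max})$. If $T_{\max}\le T_0$, Propositions \ref{apriori} and \ref{closing} bound the quantity \eqref{K}, evaluated at time $t$, uniformly for $t\in[T_{\max}/2,T_{\max})$. Proposition \ref{classical} then extends the solution past $T_{\max}$, which is impossible.

For the last claim, test \eqref{temp} with $\theta^-=\min\{\theta,0\}$. Since $\mathcal Q\ge0$, this gives $\ddt\|\sqrt\rho\theta^-\|^2\le C\|\nabla u\|_\infty\|\sqrt\rho\theta^-\|^2$, and so $\theta^-=0$.
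\end{proof}

\section{An existence result}

\begin{proposition}\label{existence}
Assume \eqref{data}, and let $T_0$ be the time in Corollary \ref{lifespan} for the upper bound $\Phi_0+1$. Then \eqref{mass}--\eqref{bc} has a strong solution on $(0,T_0)$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Approximation of the data.} Choose $u_{0n}\in C_c^\infty(\Omega)$ converging to $u_0$ in $H^1_0$. By truncation, cutoff and mollification, choose $0\le\theta_{0n}\in C_c^\infty(\Omega)$ converging to $\theta_0$ in $L^2(\rho_0\,dx)$. Put $\rho_{0n}=\rho_0+\varepsilon_n$, where $\varepsilon_n>0$ and $\varepsilon_n(1+\|\theta_{0n}\|^2)\to0$. Then
\begin{equation}\label{dataconv}
\sqrt{\rho_{0n}}\,(u_{0n},\theta_{0n})\to\sqrt{\rho_0}\,(u_0,\theta_0)\quad\text{in }L^2.
\end{equation}
For large $n$, Corollary \ref{lifespan} provides regular solutions $(\rho_n,u_n,\theta_n)$ on $[0,T_0]$ with these data. They satisfy $\theta_n\ge0$ and the bounds of Proposition \ref{closing}, uniformly in $n$.

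\textbf{Step 2. Passage to the limit.} We use the Aubin--Lions lemma in the following form \cite{Simon}. If $X_0\subset X\subset X_1$ are Banach spaces and the first embedding is compact, then bounded subsets of $L^\infty_tX_0\cap H^1_tX_1$ are precompact in $C_tX$. Along a subsequence we thus have, for every $\tau\in(0,T_0)$,
$$
\rho_n\to\rho\ \text{ in }C(\overline\Omega\times[0,T_0]),\qquad(u_n,\theta_n)\to(u,\theta)\ \text{ in }C([\tau,T_0];H^1_0),
$$
and $\partial_t(u_n,\theta_n)$ converges weakly in $L^2(\tau,T_0;H^1_0)$. Every term of \eqref{mass}--\eqref{temp} therefore converges in distributions. By weak lower semicontinuity on $(\tau,T_0)$, followed by $\tau\to0$, the limit has all the integrability listed in \eqref{class}. In particular it solves the equations a.e. Clearly $\rho,\theta\ge0$, $\rho(0)=\rho_0$, and $\sqrt\rho u,\sqrt\rho\theta\in C((0,T_0];L^2)$.

\textbf{Step 3. The initial values.} Let $(w,f)$ be either pair in \eqref{common}, and let $\phi\in C_c^\infty(\Omega)$ have as many components as $w$. Then
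$$
\rho_n(\partial_t+u_n\cdot\nabla)(w_n-\phi)+L(w_n-\phi)=f_n-L\phi-\rho_nu_n\cdot\nabla\phi.
$$
Since $\|f_n\|_{H^{-1}}\le C(1+\|S_n\|_3)\|S_n\|$, estimate \eqref{pointwise} bounds the right side in $H^{-1}$ by $C_\phi t^{-1/4}$. Apply Lemma \ref{energy} on $[0,t]$ and let $n\to\infty$, using \eqref{dataconv}. The result is
$$
\|\sqrt\rho(w-\phi)\|^2(t)\le\|\sqrt{\rho_0}(w_0-\phi)\|^2+C_\phi\sqrt t.
$$
As $\sqrt{\rho(t)}\,\phi\to\sqrt{\rho_0}\,\phi$ uniformly, it follows that
$$
\limsup_{t\to0}\|(\sqrt\rho w)(t)-\sqrt{\rho_0}w_0\|\le2\|\sqrt{\rho_0}(w_0-\phi)\|.
$$
The right side can be made arbitrarily small by the choice of $\phi$. This proves both $\sqrt\rho u,\sqrt\rho\theta\in C([0,T_0];L^2)$ and \eqref{ic}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{(i) Existence.} This is Proposition \ref{existence}.

\textbf{(ii) Uniqueness.} Let $(\rho,u,\theta)$ and $(\bar\rho,\bar u,\bar\theta)$ be any two strong solutions on $(0,T)$ with the same data. Constants may now depend on $T$ and on both solutions. Bars refer to the second solution, and dots to the velocity $u$. Put
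$$
\sigma=\rho-\bar\rho,\qquad v=u-\bar u,\qquad\eta=\theta-\bar\theta,
$$
and
$$
Y(t)=\sup_{0<s\le t}\Big(\frac{\|\sigma(s)\|^2}{s^2}+\|(\sqrt\rho\eta)(s)\|^2\Big),\qquad V(t)=\int_0^t\|\nabla v\|^2ds.
$$

\textbf{Step 1. Behavior at the initial time.} Since $\rho_t,\bar\rho_t\in L^\infty_tL^2$, we have $\|r-\rho_0\|\le Ct$ for $r\in\{\rho,\bar\rho\}$. Each $w\in\{u,\bar u,\theta,\bar\theta\}$ belongs to $C((0,T];H^1_0)$, and
\begin{equation}\label{swap}
\|(\sqrt r-\sqrt{\rho_0})w\|^2\le\|r-\rho_0\|\,\|w\|_4^2\le Ct\|\nabla w\|^2.
\end{equation}
The right side is bounded by \eqref{class}, so $Y(T)<\infty$. Because $\|\nabla w\|^2$ is integrable, there are times $t_k\downarrow0$ along which the right side tends to zero for all four choices of $w$.

Let $z$ be the limit of $\sqrt\rho\theta$ in $L^2$ as $t\to0$. By \eqref{swap}, $\sqrt{\rho_0}\theta(t_k)\to z$, so $z=0$ a.e. on $\{\rho_0=0\}$. By \eqref{ic}, $\sqrt{\rho_0}z=\rho_0\theta_0$. Hence $z=\sqrt{\rho_0}\theta_0$. The same reasoning applies to $\bar\theta$, $u$ and $\bar u$. Subtracting and using \eqref{swap} once more, we find
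\begin{equation}\label{start}
\|(\sqrt\rho v)(t_k)\|+\|(\sqrt\rho\eta)(t_k)\|\to0.
\end{equation}
Below, Lemma \ref{energy} is applied on $[t_k,t]$, and the initial terms are removed by \eqref{start}.

\textbf{Step 2. Density and velocity.} With $a=\bar u_t+\bar u\cdot\nabla\bar u$ and $b=\bar\theta_t+\bar u\cdot\nabla\bar\theta$, the differences satisfy
\begin{align}
\sigma_t+\dive(\sigma u)&=-\dive(\bar\rho v),\label{dsigma}\\
\rho\dot v+Lv&=-\sigma a-\rho v\cdot\nabla\bar u-\nabla(P-\bar P),\label{dv}\\
\rho\dot\eta+L\eta&=-\sigma b-\rho v\cdot\nabla\bar\theta+g-\bar g.\label{deta}
\end{align}
By \eqref{class} and the inequality $\|\bar u\cdot\nabla w\|_3\le C\|\nabla\bar u\|\|w\|_{H^2}$, the function
$$
m(t)=t^{-1/2}+t\|a\|_3^2+t^2\|b\|_3^2+t\|\bar\theta\|_{H^2}^2
$$
is integrable on $(0,T)$. We shall prove that $Y\le CG$, where $G(t)=\int_0^tmY\,ds$.

By \eqref{class}, $\|S\|+\sqrt t\|S\|_6\le C$, and likewise for $\bar S$. Also $P-\bar P=R(\rho\eta+\sigma\bar\theta)$. Therefore
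\begin{equation}\label{SP}
\|S\|_3^2+\|\bar S\|_3^2\le Ct^{-1/2},\qquad\|P-\bar P\|^2\le C\big(\|\sqrt\rho\eta\|^2+tmY\big).
\end{equation}
Testing \eqref{dsigma} with $\sigma$ gives $\ddt\|\sigma\|^2\le\|\dive u\|_\infty\|\sigma\|^2+C\|\nabla v\|\|\sigma\|$. Since $\sigma(0)=0$ and $u\in L^1_tW^{2,q}$, it follows that
\begin{equation}\label{sigmaV}
\|\sigma(t)\|^2\le C\Big(\int_0^t\|\nabla v\|\,ds\Big)^2\le CtV(t).
\end{equation}
Lemma \ref{energy} for \eqref{dv}, together with \eqref{SP}, gives
\begin{align*}
\ddt\|\sqrt\rho v\|^2+c\|\nabla v\|^2&\le C\big(\|\sigma\|^2\|a\|_3^2+\|\sqrt\rho v\|^2\|\nabla\bar u\|_3^2+\|P-\bar P\|^2\big)\\
&\le C\big(t^{-1/2}\|\sqrt\rho v\|^2+\|\sqrt\rho\eta\|^2+tmY\big).
\end{align*}
By the Gr\"onwall inequality,
\begin{equation}\label{key}
\|\sqrt\rho v\|^2(t)+V(t)\le C\int_0^t\big(\|\sqrt\rho\eta\|^2+smY\big)ds.
\end{equation}
The right side is at most $CtY(t)$, since $Y$ is nondecreasing and $m$ is integrable. It is also at most $C\sqrt t\,G(t)$, since $1\le\sqrt s\,m(s)$. Integrating by parts and using these two bounds, we get
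\begin{equation}\label{hardy}
\int_0^t\frac{\|\nabla v\|^2}{\sqrt s}\,ds=\frac{V(t)}{\sqrt t}+\frac12\int_0^t\frac{V(s)}{s^{3/2}}\,ds\le CG(t).
\end{equation}

\textbf{Step 3. Temperature and conclusion.} As $g$ is quadratic in $S$, we have $|g-\bar g|\le C(|S|+|\bar S|)|S-\bar S|$. Apply Lemma \ref{energy} to \eqref{deta}, and use \eqref{SP} and the bound $\|\sqrt\rho v\|^2\le CtY$ just obtained:
\begin{align*}
\ddt\|\sqrt\rho\eta\|^2+c\|\nabla\eta\|^2&\le C\big(\|\sigma\|^2\|b\|_3^2+\|\sqrt\rho v\|^2\|\nabla\bar\theta\|_3^2+t^{-1/2}\|S-\bar S\|^2\big)\\
&\le C\big(mY+t^{-1/2}\|\nabla v\|^2\big).
\end{align*}
By \eqref{hardy},
\begin{equation}\label{etaG}
\|\sqrt\rho\eta\|^2(t)+\int_0^t\|\nabla\eta\|^2ds\le CG(t).
\end{equation}
Inserting \eqref{etaG} into \eqref{key} gives $V(t)\le CtG(t)$, and then \eqref{sigmaV} gives $\|\sigma(t)\|^2\le Ct^2G(t)$. Since $G$ is nondecreasing, we have shown that
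$$
Y(t)\le C\int_0^tm(s)Y(s)\,ds,\qquad0<t\le T.
$$
As $Y$ is bounded and $m$ is integrable, the Gr\"onwall inequality forces $Y=0$. Thus $\sigma=0$, and \eqref{key} and \eqref{etaG} give $\nabla v=0$ and $\nabla\eta=0$. By \eqref{bc}, $v$ and $\eta$ vanish on all of $\Omega\times(0,T)$, including the vacuum region.
\end{proof}

\end{document}
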